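# A Short Proof of the Complex Gustafson Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the two Gustafson-type integrals with the gamma function of the complex field which were established by Derkachov and Manashov. A telescoping sum shows that the ratio of the two sides of each identity is periodic in the discrete parameters. It can therefore be computed in the quasi-classical limit, where the integral becomes a product of Euler beta integrals over $\mathbb C$. One argument covers both identities, in the integer and half-integer cases. It uses neither residues nor hypergeometric summation formulas.

## 1 Introduction

Gustafson's integrals [1] extend the first Barnes lemma and the de Branges–Wilson integral to the root systems of types $A$ and $C$. They have counterparts in which Euler's gamma function is replaced by the gamma function of the complex field and every integration comes with a sum over a discrete variable. Derkachov, Manashov and Valinevich [2, 3] found these counterparts in the ${\rm SL}(2,\mathbb C)$ spin chain, assuming the completeness of the separated basis. Since the integrals are themselves a tool for proving completeness [4], an independent derivation is needed.

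We know of two such derivations for an arbitrary number of integrations. Derkachov and Manashov [5] expand the integrals in residues. They sum the resulting series by Milne's ${\rm U}(n)$ Gauss formula and by Gustafson's bilateral sum of type $C$, and finish with trigonometric identities from [1]. Sarkissian and Spiridonov [6] obtain more general identities by degenerating hyperbolic integrals, which are in turn limits of elliptic ones. Both routes rest on substantial multivariable results. The one-dimensional integral of type $C$ was also evaluated by Neretin [7], by means of an index transform.

The proof below needs only Stirling's formula and the one-dimensional beta integral over $\mathbb C$. Each parameter is a pair $(z,\bar z)$, and both sides of each identity obey the same first-order recurrence in $z$ and, separately, in $\bar z$. Raising $z$ and lowering $\bar z$ changes only the discrete part of the parameter, which has no effect on convergence. This step can therefore be repeated indefinitely, so the quasi-classical limit of the identity implies the identity itself.

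Several ingredients are borrowed. The determinant representation appears in [5]. So does the observation that the quasi-classical limit is an integral of Dotsenko–Fateev type, which is presented there as a consequence of the identities. The closest precedent for our use of recurrences is the work of Rains and Spiridonov [8] on determinants of elliptic integrals, where the constant is fixed by the incommensurability of two bases and by induction on the dimension. Fixing a solution of a recurrence by its asymptotics is a familiar method for Jackson integrals; see, e.g., [9]. The substitution in Section 4.2 is Anderson's [10].

Section 2 states the identities and writes them as determinants. The recurrences are derived in Section 3. In Section 4 we compute the limit and complete the proof, and Section 5 contains a summary.

## 2 Gamma integrals

### 2.1 Definitions and basic properties

A letter $a$ stands for a pair of complex numbers $(a,\bar a)$, and in polynomial expressions for the first member of this pair. The bar is not complex conjugation, which we denote by an asterisk. Pairs are added componentwise. We put

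$$
[a]=a-\bar a,\qquad \langle a\rangle=\tfrac12(a+\bar a),\qquad \tilde a=-\bar a,\qquad e=(1,0),\qquad \bar e=(0,1).
$$

For $[a]\in\mathbb Z$ the gamma function of the complex field [11] is

$$
\boldsymbol\Gamma(a)=\frac{\Gamma(a)}{\Gamma(1-\bar a)}=(-1)^{[a]}\frac{\Gamma(\bar a)}{\Gamma(1-a)} .
\tag{2.1}
$$

Its poles lie at $\langle a\rangle=-\frac12|[a]|-p$ and its zeros at $\langle a\rangle=1+\frac12|[a]|+p$, where $p=0,1,\dots$. A sign $\pm$ in an argument means the product over both signs. From (2.1),

$$
\boldsymbol\Gamma(a+e)=a\,\boldsymbol\Gamma(a),\qquad
\boldsymbol\Gamma(a+\bar e)=\tilde a\,\boldsymbol\Gamma(a),\qquad
\frac1{\boldsymbol\Gamma(\pm a)}=(-1)^{[a]}a\tilde a .
\tag{2.2}
$$

Fix $N\ge1$ and $\sigma\in\{0,1\}$. The parameters $z_j$, $w_j$ are pairs with $[z_j],[w_j]\in\mathbb Z+\sigma/2$. For $u=(\nu+n/2,\ \nu-n/2)$ we write

$$
\int\mathcal Du=\sum_{n\in\mathbb Z+\sigma/2}\ \int_{-{\rm i}\infty}^{{\rm i}\infty}\frac{{\rm d}\nu}{2\pi{\rm i}} .
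$$

The identities to be proved, equations (2.3a) and (2.3b) of [5], are

$$
\frac1{N!}\int\frac{\prod_{k=1}^N\prod_{j=1}^{N+1}\boldsymbol\Gamma(z_j-u_k)\boldsymbol\Gamma(w_j+u_k)}{\prod_{i<k}\boldsymbol\Gamma(\pm(u_i-u_k))}\,\mathcal Du_1\cdots\mathcal Du_N
=\frac{\prod_{i,j=1}^{N+1}\boldsymbol\Gamma(z_i+w_j)}{\boldsymbol\Gamma(S)},
\tag{2.3a}
$$

$$
\frac1{2^NN!}\int\frac{\prod_{k=1}^N\prod_{j=1}^{2N+2}\boldsymbol\Gamma(z_j\pm u_k)}{\prod_{k}\boldsymbol\Gamma(\pm2u_k)\prod_{i<k}\boldsymbol\Gamma(\pm u_i\pm u_k)}\,\mathcal Du_1\cdots\mathcal Du_N
=\frac{\prod_{1\le i<j\le 2N+2}\boldsymbol\Gamma(z_i+z_j)}{\boldsymbol\Gamma(S)} .
\tag{2.3b}
$$

Here $S$ is the sum of all $2N+2$ parameters. For each $n$ the contour leaves the poles of the numerator factors $\boldsymbol\Gamma(\,\cdot-u)$ on its right and those of the factors $\boldsymbol\Gamma(\,\cdot+u)$ on its left. The identities hold whenever such contours exist and

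$$
\zeta:=\operatorname{Re}\langle S\rangle<1 .
\tag{2.4}
$$

We label (2.3a) by $r=1$ and (2.3b) by $r=2$. In either case the left-hand side is called $I$ and the right-hand side $R$. For $r=2$ we put $w_j=z_{N+1+j}$, so that in both cases

$$
S=s_1+\dots+s_{N+1},\qquad s_j=z_j+w_j .
$$

For $r=1$ we may and do assume $\sigma=0$. Indeed, adding $(\frac14,-\frac14)$ to all $u_k$ and $z_j$ and subtracting it from all $w_j$ changes no argument in (2.3a).

One asymptotic formula will be used throughout. A pair $v$ with imaginary $\langle v\rangle$ has the form $(v,-v^*)$, and we identify it with the complex number $v$. For such $v$, with $[a+v],[b-v]\in\mathbb Z$, define

$$
\Phi_{a,b}(v)=(-1)^{[b-v]}\boldsymbol\Gamma(a+v)\boldsymbol\Gamma(b-v)
=\frac{\Gamma(v+a)}{\Gamma(v+1-b)}\,\frac{\Gamma(v^*+\bar b)}{\Gamma(v^*+1-\bar a)} .
$$

For a pair $\alpha$ with $[\alpha]\in\mathbb Z$ let

$$
\{v\}^{\alpha-1}=|v|^{2\langle\alpha\rangle-2}\,(v/|v|)^{[\alpha]} .
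$$

This function is multiplicative in $v$. We claim that

$$
\Phi_{a,b}(v)=\{v\}^{a+b-1}\bigl(1+O(1/|v|)\bigr),\qquad |v|\to\infty,
\tag{2.5}
$$

uniformly for bounded $a$, $b$. For $\operatorname{Re}v\ge0$ this is Stirling's formula, applied to each of the two ratios. The case $\operatorname{Re}v\le0$ then follows from $\Phi_{a,b}(v)=(-1)^{[a+b]}\Phi_{b,a}(-v)$. A bounded real shift of $\langle v\rangle$ can be absorbed into $a$ and $b$, so the estimates derived from (2.5) hold uniformly for bounded $\operatorname{Re}\nu$.

### 2.2 Determinant representation

Put $X=u^r$ and $\tilde X=\tilde u^{\,r}$, and introduce the weight

$$
\omega(u)=
\begin{cases}
(-1)^{(N+1)[u]}\prod_{j=1}^{N+1}\boldsymbol\Gamma(z_j-u)\boldsymbol\Gamma(w_j+u), & r=1,\\[4pt]
2u\tilde u\prod_{j=1}^{2N+2}\boldsymbol\Gamma(z_j\pm u), & r=2 .
\end{cases}
$$

By the last relation in (2.2),

$$
I=\frac{\varkappa}{N!}\int\prod_{i<k}(X_i-X_k)(\tilde X_i-\tilde X_k)\prod_{k=1}^N\omega(u_k)\,\mathcal Du_k,
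\qquad \varkappa=(-1)^{\sigma N(N+1)/2}.
$$

Expanding the two Vandermonde determinants, we get

$$
I=\varkappa\det\,(Q_{ik})_{i,k=0}^{N-1},\qquad Q_{ik}=\int\omega(u)X^i\tilde X^k\,\mathcal Du .
\tag{2.6}
$$

Formula (2.5) gives

$$
\omega(u)=O\bigl(|u|^{2r(\zeta-N)-2}\bigr).
\tag{2.7}
$$

Hence $Q_{ik}$ converges absolutely when $i+k<2N-2\zeta$. Under condition (2.4) this applies to all entries in (2.6), and so $I$ converges absolutely.

## 3 Contiguous relations

Until the last step of the proof we work in the domain

$$
\mathcal U:\qquad \operatorname{Re}\langle z_j\rangle>0,\qquad \operatorname{Re}\langle w_j\rangle>0,\qquad \zeta<\tfrac12 .
$$

The discrete parts of the parameters are unrestricted. In $\mathcal U$, and also after one parameter has been raised by $e$ or $\bar e$, every contour can be taken to be the imaginary axis. At all these points $R$ is finite and nonzero, because each of its arguments $a$ satisfies $0<\operatorname{Re}\langle a\rangle<1$. We show that

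$$
F=I/R\ \text{ is unchanged when any one parameter is shifted by }\ \delta=e-\bar e .
\tag{3.1}
$$

Define a polynomial $P$ and a function $H$ by

$$
\begin{aligned}
r=1:&\quad P(u)=\prod_{j=1}^{N+1}(u+w_j)-\prod_{j=1}^{N+1}(u-z_j),
&\quad H(u)&=\omega(u)\prod_{j=1}^{N+1}(u-z_j),\\
r=2:&\quad P(u^2)=\frac1{2u}\Biggl(\prod_{j=1}^{2N+2}(u+z_j)-\prod_{j=1}^{2N+2}(u-z_j)\Biggr),
&\quad H(u)&=\frac{\omega(u)}{2u}\prod_{j=1}^{2N+2}(u-z_j).
\end{aligned}
$$

In both cases $P(X)=SX^N+\cdots$. Moreover $S\ne0$, since $[S]\in\mathbb Z$ and $0<\zeta<\frac12$. The first relation in (2.2) gives

$$
H(u+e)-H(u)=\omega(u)P(X).
\tag{3.2}
$$

The shift $u\mapsto u+e$ means $n\mapsto n+1$, $\nu\mapsto\nu+\frac12$, and it leaves $\tilde X$ fixed.

In $H$ the linear factors turn each $\boldsymbol\Gamma(z_j-u)$ into $-\boldsymbol\Gamma(z_j+e-u)$, and for $r=2$ the denominator $2u$ cancels. Thus $H$ has no poles in the strip $0\le\operatorname{Re}\nu\le\frac12$. In this strip (2.7) gives, for $0\le k\le N-1$,

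$$
H(u)\tilde X^k=O\bigl(|u|^{-1-\epsilon}\bigr),\qquad \epsilon=r(1-2\zeta)>0 .
$$

Consequently the integral $h(n)=\int H(u)\tilde X^k\,{\rm d}\nu/2\pi{\rm i}$ has the same value on the two edges of the strip, and $h(n)=O(|n|^{-\epsilon})$. Multiplying (3.2) by $\tilde X^k$, integrating and summing, we find

$$
\int\omega(u)P(X)\tilde X^k\,\mathcal Du=\sum_n\bigl(h(n+1)-h(n)\bigr)=0,\qquad 0\le k\le N-1 .
\tag{3.3}
$$

The moments $Q_{Nk}$ with $k\le N-1$ converge absolutely in $\mathcal U$, and (3.3) expresses them through $Q_{0k},\dots,Q_{N-1,k}$. In matrix form this reads $(Q_{i+1,k})=C\,(Q_{ik})$, where $C$ is the companion matrix of the monic polynomial $P/S$. Therefore, for every $t$,

$$
\det\,(tQ_{ik}-Q_{i+1,k})=\frac{P(t)}{S}\,\det\,(Q_{ik}).
$$

Replacing $z_j$ by $z_j+e$ multiplies $\omega$ by $z_j^r-X$. By (2.6) it therefore multiplies $I$ by

$$
\frac{P(z_j^r)}S=\frac1S
\begin{cases}
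\prod_{k}(z_j+w_k), & r=1,\\[2pt]
\prod_{k\ne j}(z_j+z_k), & r=2 .
\end{cases}
$$

By (2.2), $R$ is multiplied by the same factor. Displaying only the parameter that changes, we have $F(z_j+e)=F(z_j)$.

The first two relations in (2.2) have the same form. The argument can thus be repeated with $\bar e$ in place of $e$ and with the variables with and without a tilde interchanged. The shift of $u$ is now $n\mapsto n-1$, $\nu\mapsto\nu+\frac12$, and it leaves $X$ fixed. The result is $F(z_j+\bar e)=F(z_j)$.

Since the shift by $\delta$ preserves $\mathcal U$,

$$
F(z_j+\delta)=F(z_j+\delta+\bar e)=F(z_j+e)=F(z_j).
$$

For $r=2$ this covers all the parameters. For $r=1$ the $w_j$ are covered by the symmetry $u\mapsto-u$, $z\leftrightarrow w$ of (2.3a). This proves (3.1).

## 4 Quasi-classical limit

Fix a point of $\mathcal U$. For a positive integer $L$ make the replacement

$$
z_j\mapsto z_j+jL\delta,\qquad w_j\mapsto w_j-jL\delta,\qquad j=1,\dots,N+1,
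$$

and mark the resulting quantities by the subscript $L$. The $s_j$ do not change, and (3.1) gives $I/R=I_L/R_L$. We show that this ratio tends to $1$ as $L\to\infty$.

### 4.1 Limit of the determinant

Write $\Phi_j=\Phi_{z_j,w_j}$. The pair $jL\delta$ corresponds to the complex number $jL$, and its discrete part $2jL$ is even. Hence on the contours

$$
\omega_L(u)=\tau
\begin{cases}
\prod_{j=1}^{N+1}\Phi_j(jL-u), & r=1,\\[2pt]
2|u|^2\prod_{j=1}^{N+1}\Phi_j(jL-u)\Phi_j(jL+u), & r=2,
\end{cases}
$$

where $\tau=(-1)^{\sum_j[w_j]}$ for $r=1$ and $\tau=(-1)^{\sigma(N+1)}$ for $r=2$.

In the complex $u$-plane the contours are vertical lines with spacing $\frac12$. For $\xi\in\mathbb C$ let $u_L(\xi)$ be the point on these lines for which $L\xi-u_L(\xi)\in[0,\frac12)$. With ${\rm d}^2\xi$ denoting Lebesgue measure, we have the exact formula

$$
\int f(u)\,\mathcal Du=\frac{L^2}\pi\int_{\mathbb C}f\bigl(u_L(\xi)\bigr)\,{\rm d}^2\xi .
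$$

We apply it to $(Q_{ik})_L$, $0\le i,k\le N-1$, and divide by $L^{r(2\langle S\rangle-2N+i+k)}$. By (2.5) the resulting integrand converges almost everywhere to

$$
\frac\tau\pi\, r|\xi|^{2r-2}\,\xi^{ri}(\xi^*)^{rk}\prod_{j=1}^{N+1}\{j^r-\xi^r\}^{s_j-1}.
$$

The convergence is dominated. Indeed, $\Phi_j$ has no poles on the contours, so (2.5) gives

$$
|\Phi_j(v)|\le{\rm const}\,(1+|v|)^{2\operatorname{Re}\langle s_j\rangle-2}.
$$

The exponent here is negative, and $1+|jL\mp u_L(\xi)|\ge L|j\mp\xi|$ for either sign. Also $|u_L(\xi)|\le L(1+|\xi|)$. The integrand is therefore bounded, independently of $L$, by

$$
{\rm const}\,(1+|\xi|)^{r(i+k+2)-2}\prod_{j=1}^{N+1}|j^r-\xi^r|^{2\operatorname{Re}\langle s_j\rangle-2}.
$$

This function is locally integrable because $\operatorname{Re}\langle s_j\rangle>0$, and integrable at infinity because $\zeta<1$.

Under the map $X=\xi^r$ the measure $r|\xi|^{2r-2}{\rm d}^2\xi$ goes over to ${\rm d}^2X$. We take the determinant of the limiting moments and write it again as a multiple integral, as in (2.6). With $b_j=j^r$ this gives

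$$
\lim_{L\to\infty}L^{-\lambda}I_L=\varkappa\,\tau^ND,\qquad \lambda=rN\bigl(2\langle S\rangle-N-1\bigr),
\tag{4.1}
$$

where $D$ is the absolutely convergent integral

$$
D=\frac1{\pi^NN!}\int_{\mathbb C^N}\prod_{i<k}|X_i-X_k|^2\prod_{k=1}^N\prod_{j=1}^{N+1}\{b_j-X_k\}^{s_j-1}\,{\rm d}^2X_1\cdots{\rm d}^2X_N .
$$

### 4.2 The Dotsenko–Fateev integral

Put

$$
f(t)=\prod_{k=1}^N(t-X_k),\qquad p_j=\frac{f(b_j)}{\prod_{i\ne j}(b_j-b_i)},\qquad j=1,\dots,N+1 .
$$

By Lagrange interpolation $p_1+\dots+p_{N+1}=1$, and $p_1,\dots,p_N$ are affine coordinates on the space of monic polynomials of degree $N$. So the map $(X_k)\mapsto(p_1,\dots,p_N)$ covers $\mathbb C^N$ exactly $N!$ times, away from a null set.

Let $\Delta$ denote the Vandermonde product. Up to signs, the map from the roots of $f$ to its coefficients has Jacobian $\Delta(X)$. The map from the coefficients to $f(b_1),\dots,f(b_N)$ has Jacobian $\Delta(b_1,\dots,b_N)$. The denominators of $p_1,\dots,p_N$ have product $\Delta(b_1,\dots,b_N)\Delta(b_1,\dots,b_{N+1})$. The full complex Jacobian is thus $\pm\Delta(X)/\Delta(b_1,\dots,b_{N+1})$, and

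$$
D=\prod_{i<j}(b_j-b_i)^2\prod_{i\ne j}\{b_j-b_i\}^{s_j-1}\cdot\frac1{\pi^N}\int_{\mathbb C^N}\prod_{j=1}^{N+1}\{p_j\}^{s_j-1}\,{\rm d}^2p_1\cdots{\rm d}^2p_N .
$$

We integrate over $p_N,p_{N-1},\dots,p_1$ in turn, using the classical beta integral over $\mathbb C$ [11, 12]:

$$
\frac1\pi\int_{\mathbb C}\{p\}^{a-1}\{c-p\}^{b-1}\,{\rm d}^2p=\frac{\boldsymbol\Gamma(a)\boldsymbol\Gamma(b)}{\boldsymbol\Gamma(a+b)}\,\{c\}^{a+b-1}.
$$

This formula holds for $c\ne0$, $[a],[b]\in\mathbb Z$, $\operatorname{Re}\langle a\rangle>0$, $\operatorname{Re}\langle b\rangle>0$ and $\operatorname{Re}\langle a+b\rangle<1$. These conditions are met at every step, and we obtain

$$
D=\frac{\prod_j\boldsymbol\Gamma(s_j)}{\boldsymbol\Gamma(S)}\prod_{i<j}(-1)^{[s_i]}\,(j^r-i^r)^{2\langle s_i+s_j\rangle-2}.
\tag{4.2}
$$

### 4.3 Proof of identities (2.3)

In $R_L$ the factor $\prod_j\boldsymbol\Gamma(s_j)/\boldsymbol\Gamma(S)$ does not depend on $L$. The other factors group into pairs labelled by $1\le i<j\le N+1$, to which (2.5) applies. For both values of $r$ there is the pair

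$$
\boldsymbol\Gamma\bigl(z_j+w_i+(j-i)L\delta\bigr)\,\boldsymbol\Gamma\bigl(z_i+w_j-(j-i)L\delta\bigr)\sim(-1)^{[z_i+w_j]}\bigl((j-i)L\bigr)^{2\langle s_i+s_j\rangle-2}.
$$

For $r=2$ there is in addition the pair

$$
\boldsymbol\Gamma\bigl(z_i+z_j+(j+i)L\delta\bigr)\,\boldsymbol\Gamma\bigl(w_i+w_j-(j+i)L\delta\bigr)\sim(-1)^{[w_i+w_j]}\bigl((j+i)L\bigr)^{2\langle s_i+s_j\rangle-2}.
$$

The total power of $L$ is $r\sum_{i<j}(2\langle s_i+s_j\rangle-2)=\lambda$, and the powers of $j^r-i^r$ are those in (4.2). It remains to compare the signs.

For $r=1$ we have $\varkappa\tau^N=\prod_{i<j}(-1)^{[w_i+w_j]}$, and

$$
(-1)^{[w_i+w_j]}(-1)^{[s_i]}=(-1)^{[z_i+w_j]} .
$$

For $r=2$ we have $\varkappa\tau^N=\prod_{i<j}(-1)^\sigma$. Since $2[w_j]\equiv\sigma \pmod 2$,

$$
(-1)^\sigma(-1)^{[s_i]}=(-1)^{[z_i+w_j]}(-1)^{[w_i+w_j]} .
$$

In both cases, then, $L^{-\lambda}R_L\to\varkappa\tau^ND$, and this limit is nonzero. Together with (4.1) this gives $I_L/R_L\to1$. Hence $I=R$ on $\mathcal U$.

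To remove the restriction to $\mathcal U$, fix the discrete parts of the parameters and vary the continuous ones. Separating contours exist unless a pole of the left family coincides with a pole of the right family. Each such coincidence is an equation $\langle z_j+w_k\rangle=-m/2$ for $r=1$, or $\langle z_j+z_k\rangle=-m/2$ for $r=2$, with an integer $m\ge0$. The admissible parameters therefore form the half-space (2.4) with a locally finite family of complex hyperplanes removed. This set is open and connected, and it contains the corresponding open part of $\mathcal U$.

Near any admissible point one fixed system of contours can be used. All but finitely many of them are the imaginary axis, and the others differ from it only in a bounded region. The estimate (2.7) is locally uniform in the parameters, so $I$ is holomorphic on the admissible set. By the identity theorem $I=R$ on the whole of this set. This proves (2.3a) and (2.3b). $\square$

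## 5 Summary

We have proved both complex Gustafson integrals for all $N$, for integer and half-integer discrete variables, and in the whole range (2.4) with arbitrary separating contours. The telescoping relation (3.3) makes the ratio of the two sides periodic in the discrete parameters. The ratio is then equal to its quasi-classical limit, which a change of variables reduces to the beta integral. The two root systems differ only in the choice $X=u$ or $X=u^2$ and in the explicit form of the weight and of the polynomial $P$.
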